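\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb}
\setkomafont{section}{\mdseries\scshape\Large}
\setkomafont{title}{\mdseries\scshape}
\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\den}{den}
\newcommand{\QED}{\hfill\textsc{Q.E.D.}}

\begin{document}
\title{Short proofs of some theorems on fourth powers and cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Apart from the obvious exceptions, neither the sum nor the difference of two fourth powers is a square. This is the central result of a memoir of Euler,\footnote{L. Euler, \textit{Theorematum quorundam arithmeticorum demonstrationes} (E98), Comment. Acad. Sci. Petrop. 10 (1747), 125--146; German translation by A. Aycock, arXiv, 2012.} who deduces from it Fermat's assertion that no triangular number greater than $1$ is a fourth power. Euler first classifies the primitive Pythagorean triples. He then makes one descent for the sum and another for the difference, using the classification twice in each, and this is still the usual presentation. Fermat's own descent\footnote{Observation 45 on Diophantus; see C.-P. Wirth, arXiv:0902.3623.} concerns the area of a right triangle, which Frénicle\footnote{B. Frénicle de Bessy, \textit{Traité des triangles rectangles en nombres}, 1676.} showed to be neither a square nor twice a square. The shortest earlier treatment I know is Dolan's.\footnote{S. Dolan, \textit{Fermat's method of `descente infinie'}, Math. Gazette 95 (2011), 269--271.} By admitting squares and their doubles together it needs only one descent, but it rests on the classification of triples and divides into cases according to the sides concerned.

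The proof below obtains the sum, the difference and their doubles from one descent, which uses no classification of triples, splits a product into coprime factors only once, and has no cases. Its ingredients are old. Theorem~1 is the statement of Fermat and Frénicle without the triangle, and the splitting into four factors is Fermat's. The identity of Lemma~2 goes back in substance to Fibonacci's \textit{Liber quadratorum}. Johnson\footnote{N. Johnson, \textit{A survey of alternative solutions to the congruum problem}, arXiv:2505.03752, \S4.} derives an equivalent formula from the differences of the roots, as I do, and then appeals to Fermat's theorem. The point here is that the identity can itself serve as the step of the descent. At the end I also shorten the proof of Euler's last theorem, on cubes, which is independent of the rest. His Theorems 8 and 9, on $a^4+2b^4$ and $a^4+kb^4$, are not treated.

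Letters denote positive integers unless something else is said. I call a number \emph{nearly square} if it is a square or twice a square, that is, if every odd prime occurs in it to an even power. Multiplying or dividing by $2$ or by a square does not affect this property. Throughout,
\[
	N(a,b)=ab(a-b)(a+b).
\]

\section*{Lemma 1}
If a product of pairwise coprime numbers is a $k$-th power, so is each factor. If the product is nearly square, so is each factor, and the odd factors are squares.

\section*{Proof}
Each prime of the product occurs, with its whole exponent, in a single factor. \QED

\section*{Lemma 2}
If $a>b$ and the numbers $a-b$, $a$, $a+b$ are squares, then there are $p$, $q$ with $a>p>q$ and
\[
	N(p,q)=b\,(p-q)^2 .
\]

\section*{Proof}
Call the three positive square roots $w-p$, $w$, $w+q$. Then $p<w\le a$, and
\[
	b=2wp-p^2, \qquad b=2wq+q^2 .
\]
Subtracting $q$ times the first equation from $p$ times the second gives
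\[
	b\,(p-q)=pq\,(p+q).
\]
Hence $p>q$, and it remains to multiply by $p-q$. \QED

\section*{Theorem 1}
If $a>b$, then $N(a,b)$ is not nearly square.

\section*{Proof}
Take a counterexample with $a$ least. The identities
\[
	N\Bigl(\frac ad,\frac bd\Bigr)=\frac{N(a,b)}{d^4},
	\qquad
	N\Bigl(\frac{a+b}2,\frac{a-b}2\Bigr)=\frac{N(a,b)}{4}
\]
show that $a$ and $b$ have no common divisor $d>1$ and are not both odd. Thus $a-b$ and $a+b$ are odd, and the four factors $a$, $b$, $a-b$, $a+b$ are pairwise coprime. By Lemma~1 all four are nearly square, and the odd ones are squares. Now $2a=(a-b)+(a+b)$ is a sum of two odd squares, hence $\equiv2\pmod 4$. So $a$ is odd, and is a square too.

Lemma~2 therefore gives $a>p>q$ with $N(p,q)=b(p-q)^2$. This is nearly square because $b$ is, and so $(p,q)$ is a smaller counterexample. \QED

\section*{Theorem 2}
If $x>y$, then neither $x^4-y^4$ nor $x^4+y^4$ is a square or twice a square.

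\section*{Proof}
Since $x^2>y^2$ and $x^4+y^4>2x^2y^2$, Theorem~1 applies to both of the numbers
\begin{align*}
	N(x^2,\,y^2)&=(xy)^2\cdot(x^4-y^4),\\
	N(x^4+y^4,\,2x^2y^2)&=2(xy)^2(x^4-y^4)^2\cdot(x^4+y^4).
\end{align*}
In neither line, therefore, can the last factor be nearly square. \QED

\section*{Corollary 1}
Let $x$, $y$ be any rational numbers. Then $x^4+y^4$ is a square only if $xy=0$; $x^4-y^4$ is a square only if $y=0$ or $x^2=y^2$; and $2x^4\pm2y^4$ is a square only if $x^2=y^2$. Indeed, when $xy\ne0$ and $x^2\ne y^2$ we clear denominators and apply the theorem. For the remaining values it is enough that $2$ is not a square. These are Euler's Theorems 1 to 4.

\section*{Corollary 2}
If $a\ne b$, then $ab(a^2+b^2)$ is not nearly square, because
\[
	N(a^2+b^2,\,2ab)=2(a^2-b^2)^2\cdot ab(a^2+b^2).
\]
Take $x^2$ and $my^2$ for the two numbers, both here and in Theorem~1. It follows that neither $|mx^4\pm m^3y^4|$ nor its double is a square when $x^2\ne my^2$. These are Euler's Theorems 5 and 6, in which the degenerate case is left tacit.

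\section*{Theorem 3 \\ (Fermat's)}
The only positive triangular number that is a fourth power is $1$.

\section*{Proof}
Let $n(n+1)/2$ be a fourth power. It is the product of two coprime numbers, namely the odd one of $n$, $n+1$ and half the even one. By Lemma~1 these are $x^4$ and $y^4$, so that $x^4\pm1=2y^4$. Theorem~2 excludes $x>1$. Thus one of $n$, $n+1$ equals $1$, and $n=1$. \QED

\section*{Remark}
This completes the theorems on fourth powers. Where the usual proofs need the classification of triples, we have used only Lemma~2, whose proof involves neither divisibility nor parity. The new pair is just the two gaps between the square roots. For example, the squares $1$, $25$, $49$ have $b=24$ and gaps $4$, $2$, and $N(4,2)=96=24\cdot2^2$.

For the theorem on cubes, Euler parametrizes two conics in succession. A complete modern version of his argument, following Conrad and supplying a missing case, is given by Klazar.\footnote{M. Klazar, \textit{Catalan's conjecture is Mih\u{a}ilescu's theorem}, arXiv:2601.14900, \S1.4.} The next proof is still the classical descent by an isogeny of degree two.\footnote{For this method see J. H. Silverman and J. Tate, \textit{Rational Points on Elliptic Curves}, Chapter III. No result from it is used here.} It is arranged so that one observation serves for both halves of the descent, and two discriminants replace the parametrizations.

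\section*{Theorem 4}
If $r$ is rational and $r^3+1$ is the square of a rational number, then $r$ is $-1$, $0$ or $2$.

\section*{Proof}
Here $s$, $x$, $y$, $z$ are nonzero rational numbers, and $\num$ and $\den$ denote the numerator and the positive denominator in lowest terms. Put
\[
	f(x)=x-3+\frac3x, \qquad g(x)=x+6-\frac3x .
\]
The observation is this.
\begin{quote}
$(*)$ Let $h$ be $f$ or $g$, and let $s$ be a square. If $h(x)=s$ has a rational solution, then it has a solution $x$ which is a square and satisfies $\den s=\num x\cdot\den x$.
\end{quote}
To see it, write $h(x)=x+A+B/x$, where $A$ is $-3$ or $6$ and $B=\pm3$. If $x$ is a solution, so is $B/x$. Since $9\nmid B$, one of the two has numerator prime to $3$. Let this one be $a/b$ in lowest terms, with $b>0$ and $a$ of either sign. Then
\[
	s=\frac{a^2+Aab+Bb^2}{ab},
\]
and the upper term is prime to both $a$ and $b$. So the two terms are both squares or both negatives of squares. The upper one is $\equiv1\pmod3$, which rules out the latter. Hence $ab=\den s$ is a positive square, and $a$, $b$ are squares by Lemma~1. This proves $(*)$.

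I claim that $1$ is the only square value of $f$. Zero is not a value, since $x^2-3x+3>0$. Suppose then that $s\ne1$ is a square value with least denominator, and take $x$ with $f(x)=s$ as in $(*)$. The equation $g(y)=4x$ is a quadratic in $y$ whose discriminant
\[
	(4x-6)^2+12=16x\,f(x)=16xs
\]
is a square. So it has a rational solution $y$, which we also take as in $(*)$. In turn, $f(z)=y$ is a quadratic in $z$ whose discriminant
\[
	(y+3)^2-12=y\,g(y)=4xy
\]
is a square. Thus $y$ is again a square value of $f$. Moreover $y\neq1$, for otherwise $4x=g(1)=4$ and $s=f(1)=1$. Hence $\den y\ge\den s$. On the other hand,
\[
	\den y\le\num y\cdot\den y=\den(4x)\le\den x\le\num x\cdot\den x=\den s .
\]
Equality must hold throughout, so $x$ and $y$ both have numerator $1$ and have the same denominator. Then $g(x)=4x$, which says $3(x-1)^2=0$. This gives $s=f(1)=1$, a contradiction, and the claim is proved.

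Finally let $r\ne-1$ and put $x=r+1$. Then $r^3+1=x^2f(x)$, so $f(x)$ is a square and must equal $1$. Hence $x^2-4x+3=0$, so that $x$ is $1$ or $3$, and $r$ is $0$ or $2$. \QED

\end{document}
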